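\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakl}{\mathfrak l}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bs}{\backslash}
\newcommand{\ul}{\underline}
\newcommand{\pind}{\mathit{pind}}
\newcommand{\pres}{\mathit{pres}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Exactness of parabolic induction and restriction]{A short proof of the $t$-exactness of parabolic induction and restriction}
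\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $G$ be a connected reductive group and $P$ a parabolic subgroup with Levi quotient $L$. Sheaves on $L$ and on $G$ which are equivariant under conjugation are related by \emph{parabolic induction} and its right adjoint, \emph{parabolic restriction}:
$$ \pind^P_G : D(L \bs L) \rightleftarrows D(G \bs G) : \pres^G_P. $$
Lusztig showed that on character sheaves these functors preserve perversity \cite{Lu}. Bezrukavnikov and Yom Din proved the same for all sheaves \cite[Theorem 5.4]{BY}:

\begin{theorem*}[Theorem \ref{thm main}]
Parabolic induction and parabolic restriction are $t$-exact.
\end{theorem*}

This note gives a simpler proof of their theorem, in the same generality. The parabolic and the characteristic are arbitrary, and ``sheaves'' may be $\ell$-adic, complex-analytic, or $D$-modules, holonomic or not. We use only textbook properties of direct and inverse images, chiefly Artin's vanishing theorem. The variant for Lie algebras is treated in \S\ref{sec Lie}, under an assumption which holds outside small characteristics.

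\subsection{The method}

The Grothendieck--Springer map is \'etale away from the preimage of a hypersurface $Z \subset L$, so induction can fail to be exact only because of $Z$. A suitable central one-parameter subgroup of $L$ has orbits which meet $Z$ in finite sets. Translating a sheaf along this subgroup gives a family of sheaves which is transversal to $Z$. This improves by one any positive bound on the amplitude of induction, provided that the bound holds for all families. Hence the amplitude is zero.

Restriction is given by the same kernel as induction. Inducing a tautological family bounds the degrees of this kernel, and Artin's theorem then shows that restriction is right $t$-exact. Its left $t$-exactness comes from adjunction.

\subsection{Earlier work}

The proof in \cite{BY} has three substantial inputs. The first is the equality $\dim (\mathcal O \cap B) = \frac12 \dim \mathcal O$, for a conjugacy class $\mathcal O$ and a Borel subgroup $B$. It rests on the theory of unipotent classes, with separate verifications in small characteristics. The second is Braden's hyperbolic localization theorem \cite{Br}, \cite{DG2}. The third, needed for non-holonomic $D$-modules, is Raskin's theory of holonomic defect \cite{Ra}. We use none of the three, and we do not stratify the group or the support of a sheaf.

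Other proofs are known in special cases. Gunningham treated $D$-modules on the Lie algebra by means of the Fourier transform and singular support \cite{Gu}. Ginzburg treated $D$-modules in the Borel case by means of the Harish-Chandra module \cite{Gi}. Two features of our argument appear in \cite{Gi} for $L$ a torus: the use of a kernel on $G \times L$, and a non-characteristic estimate like the one at the end of \S\ref{sec exact}. Moving a sheaf along the center of $L$ is also an old idea. It underlies the description of the Springer sheaf by nearby cycles (see \cite{Gr}) and Mirkovi\'c's study of induced orbital sheaves \cite[\S 7]{Mi}. To our knowledge, the descending induction on the amplitude, and the resulting proof, are new.

\section{Notations and conventions}

\subsection{Group-theoretic notations}

The ground field is algebraically closed. We write $\iota : P \to G$ for the inclusion, $\pi : P \to L$ for the projection and $U$ for its kernel. We put $n = \dim U$, so that $\dim G = \dim L + 2n$. Gothic letters stand for Lie algebras. In the quotient stacks $G \bs G$, $P \bs P$, $U \bs P$ and $L \bs L$ the action is by conjugation.

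\subsection{Sheaf-theoretic notations}\label{sec sheaves}

As in \cite{BY}, the symbol $D(-)$ has any one of four meanings:
\begin{enumerate}
\item the unbounded derived category of all $D$-modules, in characteristic zero;
\item the bounded derived category of holonomic $D$-modules, in characteristic zero;
\item the bounded constructible $\ell$-adic derived category (we omit Tate twists);
\item over $\mathbb C$, the bounded derived category of algebraically constructible sheaves of vector spaces in the analytic topology.
\end{enumerate}
The $t$-structure is the perverse one. In particular, the dualizing complex $\omega_X$ of a smooth variety lies in degree $-\dim X$. For $\calF \in D(H \bs X)$, let $\ul{\calF}$ be its $!$-pullback to $X$, shifted by $[-\dim H]$. The functor $\calF \mapsto \ul{\calF}$ is $t$-exact and conservative.

We use base change for $(f^!, f_*)$, the $t$-exactness of $\boxtimes$, the K\"unneth formula, and the following standard facts. See \cite[\S\S 4.1--4.2]{BBD} and \cite[Chapters 1--3]{HTT}, and \cite{DG1} for $D$-modules on stacks.\footnote{We take direct images only along morphisms whose fibers have unipotent stabilizers, so the usual formalism applies.}

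\begin{enumerate}
\item[(F1)] If $\Phi$ is left adjoint to $\Psi$, then $\Phi(D^{\le 0}) \subset D^{\le d}$ if and only if $\Psi(D^{\ge 0}) \subset D^{\ge -d}$.
\item[(F2)] If $f$ is smooth of relative dimension $r$, then $f^![-r]$ is $t$-exact and $f^![-2r]$ is left adjoint to $f_*$. Hence $f_*(D^{\ge 0}) \subset D^{\ge -r}$. If $f$ is a $U$-torsor, then $f_* f^! \cong \mathrm{Id}[2n]$.
\item[(F3)] If $f$ is affine, then $f_*$ is right $t$-exact (Artin's theorem). If $f$ is finite, then $f_*$ is $t$-exact,\footnote{For arbitrary $D$-modules, left exactness reduces to the projection $X \times \mathbb A^1 \to X$ and a module supported on the zeros of a monic polynomial in the coordinate $t$. A section killed by $\partial_t$ and by a monic polynomial is killed by all $t$-derivatives of that polynomial, so it is zero.} and so its right adjoint $f^!$ is left $t$-exact.
\item[(F4)] If $f$ is a closed embedding of codimension $c$ between smooth varieties or stacks, then $f^!(D^{\le 0}) \subset D^{\le c}$.
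\item[(F5)] If $f$ is proper, then $f_*$ is left adjoint to $f^!$. If $f$ is the projection to $X$ from a closed subvariety of $X \times Y$, with $Y$ smooth and projective, then $f_*$ has amplitude within $[-\dim Y, \dim Y]$.
\end{enumerate}

\section{Central translations and parabolics}

Choose a Levi subgroup of $P$ and identify it with $L$. Choose also a central cocharacter $\lambda : \Gm \to L$ whose weights on $\frakg/\frakp$ are negative, such as the sum of the coroots of the roots of $U$. Define
$$ Z = \{ h \in L \ | \ \det(1 - \Ad(h) \, ; \, \frakg/\frakp) = 0 \}, \qquad a : L \times \Gm \to L, \quad a(h,t) = h\lambda(t). $$
The subset $Z$ is closed and invariant under conjugation. The map $a$ is smooth and equivariant under conjugation by $L$. The next lemma describes how they interact with the Grothendieck--Springer map.

\begin{lemma}\label{lem geom}\
\begin{enumerate}
\item[(a)] The map $G \times^P P \to G$, $[x,y] \mapsto xyx^{-1}$, is \'etale wherever $\pi(y) \notin Z$.
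\item[(b)] The restriction of $a$ to $Z \times \Gm$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Source and target are smooth of the same dimension, and by equivariance we may take $x = 1$. After right translation by $y^{-1}$, the image of the differential is $\frakp + (1 - \Ad(y))\frakg$. This is all of $\frakg$ if $1 - \Ad(y)$ is invertible on $\frakg/\frakp$. The determinant of this operator depends only on $\pi(y)$, because $U$ acts trivially on the composition factors of the $P$-module $\frakg/\frakp$.

(b) In the coordinates $(h',t) = (h\lambda(t),t)$, the map $a$ is the first projection and $Z \times \Gm$ has the equation
$$ \det\big(1 - \Ad(h')\Ad(\lambda(t))^{-1} \, ; \, \frakg/\frakp\big) = 0. $$
The left side is a polynomial in $t$. Its constant term is $1$, and its leading coefficient is the invertible function $\pm\det(\Ad(h') \, ; \, \frakg/\frakp)$. So both $t$ and $t^{-1}$ are integral over the ring of functions on $L$.
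\end{proof}

\section{Parabolic restriction and parabolic induction in families}

For a smooth variety $S$, consider the correspondence induced by $\iota$ and $\pi$:
$$ \xymatrix{ & (P \bs P) \times S \ar[dl]_{p} \ar[dr]^{q} & \\ (G \bs G) \times S & & (L \bs L) \times S. } $$
Put $\pind_S = p_* q^!$ and $\pres_S = q_* p^!$. When $S$ is a point, these are by definition $\pind^P_G$ and $\pres^G_P$.

The map $q$ is smooth of relative dimension $0$. The map $p$ is obtained from the map of lemma \ref{lem geom}(a) by dividing by $G$ and multiplying by $S$, and $G \times^P P$ is closed in $G \times G/P$. By (F2) and (F5), $\pind_S$ is left adjoint to $\pres_S$ and has amplitude within $[-n,n]$. By base change, it commutes with $!$-pullback in the variable $S$.

The fiber product of $P \bs P$ and $L$ over $L \bs L$ is $U \bs P$. Base change, and (F2) for the torsor $P \to U \bs P$, therefore give the usual formula
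\begin{equation}\label{eq res}
\ul{\pres^G_P \calF} \cong \pi_* \iota^! \ul{\calF}.
\end{equation}

We write $i$ for the closed embedding of $(L \bs Z) \times S$ in $(L \bs L) \times S$, and $j$ for the embedding of its complement, whatever $S$ may be.

\begin{lemma}\label{lem open}
The functors $j^! \circ \pres_S$ and $\pind_S \circ j_*$ are left $t$-exact.
\end{lemma}

\begin{proof}
By base change they are $(q_0)_* p_0^!$ and $(p_0)_* q_0^!$, where $p_0, q_0$ are the restrictions of $p,q$ to the locus $\pi(y) \notin Z$. By lemma \ref{lem geom}(a), $p_0$ is smooth of relative dimension $0$, as is $q_0$. Apply (F2).
\end{proof}

Finally, put $S' = S \times \Gm$. We keep the name $a$ for the induced map
$$ a : (L \bs L) \times S' \to (L \bs L) \times S. $$
It is smooth of relative dimension $1$, and $a \circ i$ is finite by lemma \ref{lem geom}(b). Let $e$ denote the embedding of the fiber over $1 \in \Gm$. Since $a \circ e$ is the identity, we have
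\begin{equation}\label{eq fiber}
\pind_S \calA \cong e^! \, \pind_{S'} (a^! \calA) \qquad \text{for } \calA \in D((L \bs L) \times S).
\end{equation}

\section{The two functors are $t$-exact}

\subsection{Right $t$-exactness of parabolic induction}

\begin{proposition}\label{prop ind}
For every smooth variety $S$, the functor $\pind_S$ is right $t$-exact.
\end{proposition}

\begin{proof}
Consider the assertion that $\pind_S(D^{\le 0}) \subset D^{\le d}$ \emph{for all} $S$. It holds for $d = n$. We assume it for some $d \ge 1$ and prove it for $d-1$.

Take $\calF \in D((G \bs G) \times S')^{\ge 0}$ and put $\calM = \pres_{S'} \calF$. The assumption and (F1) give $\calM \in D^{\ge -d}$, while lemma \ref{lem open} gives $j^! \calM \in D^{\ge 0}$. In the triangle
$$ (a \circ i)_* \, i^! \calM \to a_* \calM \to (a \circ j)_* \, j^! \calM, $$
the first term lies in $D^{\ge -d}$ by (F3), and the third lies in $D^{\ge -1}$ by (F2). As $d \ge 1$, the functor $a_* \circ \pres_{S'}$ takes $D^{\ge 0}$ to $D^{\ge -d}$.

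Its left adjoint $\pind_{S'} \circ a^![-2]$ therefore takes $D^{\le 0}$ to $D^{\le d}$. In other words, $\pind_{S'}(a^! \calA) \in D^{\le d-2}$ for $\calA \in D^{\le 0}$. By \eqref{eq fiber} and (F4), $\pind_S \calA \in D^{\le d-1}$.
\end{proof}

\subsection{Right $t$-exactness of parabolic restriction}

\begin{proposition}\label{prop res}
The functor $\pres^G_P$ is right $t$-exact.
\end{proposition}

\begin{proof}
Put $g = \dim G$, and consider the map
$$ m = (m_1,m_2) : G \times P \to G \times L, \qquad m(x,y) = (xyx^{-1}, \pi(y)). $$
We first show that
\begin{equation}\label{eq kernel}
m_* \omega_{G \times P} \in D^{\le -2g}.
\end{equation}
Let $\delta : L \to (L \bs L) \times L$ be the graph of the quotient map. It is affine, so $\delta_* \omega_L \in D^{\le -\dim L}$. By proposition \ref{prop ind} with $S = L$, the same bound holds for $\pind_L(\delta_* \omega_L)$. The $!$-pullback of this object to $G \times L$ thus lies in $D^{\le -\dim L - g}$. By base change, this pullback is the direct image of the dualizing complex of
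$$ G \times_{G \bs G} (P \bs P) \times_{L \bs L} L \ = \ G \times^U P $$
under the map induced by $m$. Replacing $G \times^U P$ by the $U$-torsor $G \times P$ over it shifts the direct image by $[2n]$. Since $\dim L + 2n = g$, we obtain \eqref{eq kernel}.

\medskip

Now let $\calF \in D(G \bs G)^{\le 0}$. We compute $\calN = (m_2)_* m_1^! \ul{\calF}$ in two ways. Let $\gamma : G \times L \to G \times G \times L$ be the diagonal embedding, which has codimension $g$. The K\"unneth formula and base change give
$$ m_* m_1^! \ul{\calF} \cong \gamma^! \big( \ul{\calF} \boxtimes m_* \omega_{G \times P} \big), $$
and this lies in $D^{\le -g}$ by \eqref{eq kernel} and (F4). The projection $G \times L \to L$ is affine, so $\calN \in D^{\le -g}$.

On the other hand, $m_1^! \ul{\calF} \cong \omega_G \boxtimes \iota^! \ul{\calF}$ because $\calF$ is equivariant. By \eqref{eq res},
$$ \calN \cong H^\bullet(G)[2g] \otimes \ul{\pres^G_P \calF}. $$
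Here $H^g(G) \ne 0$. Indeed, for a Borel subgroup $B$ with maximal torus $T$, the corner term $H^{2\dim G/B}(G/B) \otimes H^{\dim T}(B)$ survives in the Leray spectral sequence of $G \to G/B$. Hence $\ul{\pres^G_P \calF}[g]$ is a direct summand of $\calN$, and $\pres^G_P \calF \in D^{\le 0}$.
\end{proof}

\subsection{$t$-exactness}\label{sec exact}

\begin{theorem}\label{thm main}
In each of the four settings of \S\ref{sec sheaves}, both $\pind^P_G$ and $\pres^G_P$ are $t$-exact.
\end{theorem}

\begin{proof}
Both functors are right $t$-exact by propositions \ref{prop ind} and \ref{prop res}. By (F1), $\pres^G_P$ is also left $t$-exact. As $p$ is proper and $q$ is smooth of relative dimension $0$, the functor $\pind^P_G$ commutes with Verdier duality. In settings (2), (3) and (4) it is therefore left $t$-exact, and the proof is complete.

\medskip

In setting (1) duality does not reverse the $t$-structure, so we run the descending induction from the other side. We have $\pind_S(D^{\ge 0}) \subset D^{\ge -n}$ for all $S$. Assume that $d \ge 1$ and that $\pind_S(D^{\ge 0}) \subset D^{\ge -d}$ for all $S$. We must show that $H^{-d}(\pind_S \calA) = 0$ for $\calA \in D^{\ge 0}$. This module depends only on $H^0(\calA)$, and its formation commutes with filtered unions. So we may take $\calA$ to be a coherent module in degree $0$.

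Put $\calK = \pind_{S'}(a^! \calA)$. In the triangle
$$ \pind_{S'} \big( i_* (a \circ i)^! \calA \big) \to \calK \to \pind_{S'} \big( j_* (a \circ j)^! \calA \big), $$
the first term lies in $D^{\ge -d}$ by (F3) and the assumption. The third lies in $D^{\ge -1}$ by (F2) and lemma \ref{lem open}. Thus $\calK \in D^{\ge -d}$. By \eqref{eq fiber}, it suffices to show that each $e^! H^k(\calK)$ is concentrated in degree $1$. This holds if $H^k(\calK)$ is coherent and non-characteristic for the hypersurface $t = 1$ \cite[\S 2.4]{HTT}.

Call a bounded coherent complex $\calM$ on a smooth variety over $\Gm$ \emph{transversal} if its characteristic variety $\Ch(\calM)$ contains no non-zero multiple of $dt$. Recall two standard facts (\cite[\S\S 2.4--2.5]{HTT}, \cite[Chapter 4]{Ka}).
\begin{itemize}
\item For $f$ smooth, $f^! \calM$ is coherent and $\Ch(f^! \calM)$ consists of the covectors $f^* \xi$ with $\xi \in \Ch(\calM)$.
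\item For $f$ projective, $f_* \calM$ is coherent, and every $\xi \in \Ch(f_* \calM)$ satisfies $f^* \xi \in \Ch(\calM)$ at some point of the fiber.
\end{itemize}
So transversality is a smooth-local condition, which makes sense on our stacks. It is preserved by smooth pullback and by projective direct image over $\Gm$. Now $a^! \calA$ is the pullback of the transversal complex $\calA \boxtimes \omega_{\Gm}$ under the automorphism $(h,s,t) \mapsto (h\lambda(t),s,t)$. Hence $\calK = p_* q^! a^! \calA$ is transversal, and in particular non-characteristic for $t = 1$.
\end{proof}

\subsection{The Lie algebra case}\label{sec Lie}

Replacing $G \bs G$, $P \bs P$, $L \bs L$ by $G \bs \frakg$, $P \bs \frakp$, $L \bs \frakl$ defines induction and restriction for Lie algebras.

\begin{theorem}
Suppose that some $L$-invariant element $z \in \frakl$ acts invertibly on $\frakg/\frakp$. Then parabolic induction and parabolic restriction between $D(L \bs \frakl)$ and $D(G \bs \frakg)$ are $t$-exact.
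\end{theorem}

\begin{proof}
Replace $(\Gm,1)$ by $(\mathbb A^1,0)$. Put $a(h,t) = h + tz$, and let $Z \subset \frakl$ be the zero set of $\det(\ad(h) \, ; \, \frakg/\frakp)$. The differential of $G \times^P \frakp \to \frakg$ at $[1,y]$ has image $\frakp + [\frakg,y]$, which gives lemma \ref{lem geom}(a). The polynomial $\det(\ad(h' - tz) \, ; \, \frakg/\frakp)$ in $t$ has a non-zero constant as its leading coefficient, which gives lemma \ref{lem geom}(b). The remaining arguments are unchanged, with $S = \frakl$ and $m : G \times \frakp \to \frakg \times \frakl$ in proposition \ref{prop res}.
\end{proof}

One can take $z = d\lambda(1)$ in characteristic zero, and more generally when the characteristic divides no weight of $\lambda$ on $\frakg/\frakp$. The Lie algebra statement in \cite[Theorem 5.6]{BY} carries no such assumption, and we do not recover it when $z$ fails to exist. For the group, lemma \ref{lem geom} and theorem \ref{thm main} hold in every characteristic.

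\end{document}
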